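\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand\oh[1]{{{\bf O}_{#1}}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Prime divisors of character degrees in blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
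We prove that the number of primes dividing the character degrees in a block of
a finite group is at most an absolute constant times the largest number of
primes dividing one of these degrees. This solves the block version of Huppert's
$\rho$--$\sigma$ problem, for which such a bound was known for solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $B$ a $p$-block of $G$. Write
$\rho(B)$ for the set of primes dividing the degree of some irreducible character
in $B$, and $\sigma(B)$ for the largest number of distinct primes dividing one
such degree. Huppert's $\rho$--$\sigma$ problem asks for a linear bound on
$|\rho(G)|$ in terms of $\sigma(G)$, where these are defined in the same way from
all of $\Irr(G)$. Such a bound was found by Gluck and Manz \cite{GM87} for solvable
groups and by Casolo and Dolfi \cite{CD07} in general; see also \cite{ADP21}.
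Bessenrodt, Liu, Lu and Zhang \cite{BLLZ22} carried the problem over to blocks and
proved that $|\rho(B)|\le3\sigma(B)+1$ if $G$ is solvable. For arbitrary finite
groups we know of no earlier bound, linear or not, even for principal blocks.
Our main result covers all blocks.

\begin{teoA}
 There is an absolute constant $C$ such that $|\rho(B)|\le C\sigma(B)$ for every
 prime $p$ and every $p$-block $B$ of every finite group.
\end{teoA}

We do not compute $C$, and we claim no improvement on the constant known for
solvable groups.

A block can miss many prime divisors of the order of a simple group. For example,
if $p$ is odd and divides $y+1$, the principal $p$-block of
$\operatorname{PSL}_2(y)$ has only the degrees $1$, $y-1$ and $y$. So one has to
construct suitable characters inside the given block. Our starting point is the
method of Giannelli, Malle and Vallejo \cite{GMV19} for making one prime divide a
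degree in a principal block. In a symmetric group they choose a partition with the
right core and too few hooks of a given length. In a group of Lie type they choose
a $p$-element of the derived subgroup of the dual group whose centraliser misses a
Sylow subgroup. Further results on one prime at a time are in \cite{MS24,Gu26}. We
combine the two constructions in an arbitrary block, and we choose the partition at
random in order to reach many primes at once.

\begin{teoB}
 There are absolute constants $c,c_0>0$ with the following property. For every
 block $b$ of a quasi-simple group of Lie type of rank $n$ there is a probability
 distribution on $\Irr(b)$ under which each prime $q\in\rho(b)$ with
 $q>\max(c_0,n+1)$ divides the degree with probability at least $c$.
\end{teoB}

For alternating groups a single character is enough.

\begin{teoC}
 Let $n$ be sufficiently large, and let $b$ be a block of $\fA_n$ or of its double
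 cover with non-central defect groups. Then $b$ contains an irreducible character
 whose degree is divisible by all but at most one of the primes in $(19n/20,n]$.
\end{teoC}

Section~2 deduces Theorem~A from Theorem~C and a refined form of Theorem~B, using
the classification of finite simple groups. Sorting the primes by permutation
actions and linear actions is customary in this subject
\cite{GM87,MW93,CD07}, and the counting in Lemma~\ref{lem:lin} is modelled on the
arguments for solvable groups in \cite{MW93}. Section~3 contains the proof of
Theorem~C, and Section~4 treats the groups of Lie type.

Our references for characters and blocks are \cite{Is76} and \cite{Nav98}. The
number of distinct prime divisors of $m$ is $\omega(m)$. The letters $c$ and $C$
denote positive absolute constants which may change from line to line, and
\emph{bounded} means bounded by an absolute constant.

\section{A reduction to quasi-simple groups}

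We call a quasi-simple group $K$ \emph{of Lie type in characteristic $r$} if it is
a quotient of $\bG^F$, where $\bG$ is a simple simply connected algebraic group in
characteristic $r$ and $F$ is a Steinberg map. We put $n(K)=n$ if $\bG$ has type
$A_{n-1}$, and let $n(K)$ be the rank of $\bG$ otherwise. For $\fA_n$ and its
double cover, $n\ge9$, we put $n(K)=n$. Finitely many quasi-simple groups remain,
and for them we put $n(K)=0$.

A prime is \emph{large} for $K$ if it exceeds both $n(K)$ and a sufficiently big
absolute constant $c_0$. A large prime $q$ exceeds $|Z(K)|$, and it divides
$|K||\Aut(K)|$ only if $K$ is of Lie type. In that case the Sylow $q$-subgroup of
$\Out(K)$ is normal and cyclic, and consists of field automorphisms.

The next statement is proved in Section~4. We write $\Irr(b|\mu)$ for the set of
characters in $b$ lying over $\mu$.

\begin{thm}\label{thm:lie}
 Let $K$ be of Lie type in characteristic $r$, and let $n=n(K)$.
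 \begin{enumerate}
 \item[(a)] For $\la\in\Irr(Z(K))$ there is a bounded set of characters in
  $\Irr(K|\la)$, not containing the Steinberg character, with these properties.
  Every large prime $q\ne r$ dividing $|K|$ divides the degree of a member. Some
  member is moved by all elements of large prime order in $\Out(K)$. If $n>c_0$,
  some member $\theta$ has $\omega(\theta(1))\ge cn/\log n$.
 \end{enumerate}
 Now let $b$ be a $p$-block of $K$, where $p\ne r$.
 \begin{enumerate}
 \item[(b)] There are random characters $\theta_\mu\in\Irr(b|\mu)$, for
  $\mu\in\Irr(\oh{p}(K))$, such that for each large $q\in\rho(b)$ the inequality
  $\operatorname{Prob}(q\mid\theta_\mu(1))\ge c$ holds for $\mu=1$ or for a
  proportion at least $c$ of all $\mu$.
 \item[(c)] For at least half of all $\mu\in\Irr(\oh{p}(K))$ there is
  $\theta\in\Irr(b|\mu)$ such that, for all large $q\ne p$, every $q$-element of
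  $\Out(K)$ fixing $\theta$ fixes all of $\Irr(b)$.
 \item[(d)] If $b$ has positive defect and $n>c_0$, then $\sigma(b)\ge cn/\log n$.
 \end{enumerate}
\end{thm}

Two elementary facts will be used without comment. Suppose that a random integer
$m$ always has $\omega(m)\le\tau$, and that each prime in a set $X$ divides $m$
with probability at least $c$. Then $|X|\le\tau/c$. Also, the length of an orbit
under a subnormal subgroup divides the length of the orbit under the whole group.

\begin{lem}\label{lem:perm}
 Let $P$ be a permutation group on a finite set $\Omega$. If
 $\omega(|P:P_\Delta|)\le\tau$ for all $\Delta\subseteq\Omega$, then
 $\omega(|P|)\le C(\tau+1)$.
\end{lem}

\begin{proof}
Let $q$ divide $|P|$, and let $N$ be minimal among the subnormal subgroups of
order divisible by $q$. Then every non-trivial quotient of $N$ has order divisible
by $q$. Choose a system $\Sigma$ of blocks in a non-trivial $N$-orbit on which $N$
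acts primitively. Thus $m=|\Sigma|\ge q$. Send $\Delta$ to the set $\Delta'$ of
members of $\Sigma$ meeting $\Delta$ in an odd number of points. This map is
$N$-equivariant and takes the uniform distribution to the uniform distribution.
Hence $|N:N_{\Delta'}|$ divides $|P:P_\Delta|$.

If $N$ induces $\fA_m$ or $\fS_m$, take $|\Delta'|=\lfloor m/2\rfloor$. All primes
in $(m/2+1,m]$ then divide $|P:P_\Delta|$, so there are at most $C(\tau+1)$ primes
up to $m$. Taking the largest such $m$ accounts for all $q$ of this kind.

For the other primitive groups, the proportion of subsets with trivial stabiliser
tends to $1$ with the degree \cite{Cam86}. So each remaining $q$, with boundedly
many exceptions, divides $|P:P_\Delta|$ for at least half of all $\Delta$.
\end{proof}

\begin{lem}\label{lem:lin}
 Let $H$ be a finite group without components, and let $V$ be a finite faithful
 completely reducible $\FF_pH$-module. If $\omega(|v^H|)\le\tau$ for all $v\in V$,
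 then $\omega(|H|)\le C(\tau+1)$.
\end{lem}

\begin{proof}
Write $V=\bigoplus_{W\in\Omega}W$, where $H$ permutes $\Omega$ and each $N_H(W)$ is
irreducible and primitive on $W$. Every subset of $\Omega$ is the support of a
vector. By Lemma~\ref{lem:perm} it therefore suffices to bound $\omega(|H_0|)$,
where $H_0$ is the kernel of the action on $\Omega$. The group $F(H_0)$ is a
$p'$-group containing its centraliser in $H_0$.

Fix $W$, and let $J$ be the image of $F(H_0)$ in $\GL(W)$. Let $A$ be maximal among
the abelian subgroups of $J$ normalised by $N_H(W)$, and put $E=C_J(A)$. By
primitivity $W$ is homogeneous for $A$ and $E$, and $A$ is cyclic. By maximality
$Z(E)=A$. Moreover $E$ has class at most $2$, since otherwise the penultimate
non-trivial term of its lower central series would enlarge $A$. Let $U$ be an
irreducible $E$-submodule of $W$. Then $k=\FF_p[A]$ is a field, and $U$ is a
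faithful absolutely irreducible $kE$-module of dimension $e=|E:A|^{1/2}$.

Let $X$ be the group induced on $U$ by $N_{H_0}(U)$. It acts semilinearly. Let
$X_1$ be its $k$-linear part, and put $S=C_X(E)=X\cap k^\times$. The group $E/A$
has at most $2\log_2e$ generators. Under automorphisms of $E$ fixing $A$
pointwise, a lift of a generator has at most $e^4$ images. Hence
$|X_1:S|\le e^{8\log_2e}$.

For each $W$ choose $w\in U$ uniformly at random, and let $v$ be the sum of these
vectors. A non-zero $w$ generates $U$, so $|H_0:N_{H_0}(U)|\cdot|w^X|$ divides
$|v^H|$. Let $q\neq p$ be a sufficiently big prime dividing $|H_0|$. We claim that,
with probability at least $1/2$, the number $|v^H|$ is divisible by $q$ or by a
prime $u$ modulo which the order of $p$ is a non-trivial power of $q$. Since $u$
determines $q$, the claim implies the lemma.

If $q$ divides $|F(H_0)|$, then $q$ divides $|A|$ for some $W$, and $A$ is
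semiregular on the non-zero vectors of $W$. So suppose not. Then an element of
order $q$ acts non-trivially on some $J$. As $C_J(E)\le E$, it acts non-trivially
on $E$, by coprime action. Thus $q$ divides $|H_0:N_{H_0}(U)|$ or $|X:S|$, and we
may assume the latter.

A non-trivial element of $S$ fixes no non-zero vector. An element
$g\in E\setminus A$ is conjugate to $ga$ for some $1\ne a\in A$, so its fixed space
has at most half the dimension of $U$. An element of $X\setminus S$ has a
non-trivial commutator with some element of $E$. It therefore fixes at most
$|U|^{3/4}$ vectors. So $C_X(w)\ne1$ has probability at most
$$|X||U|^{-1/4}\le|k|^{2-e/4}e^{8\log_2e}.$$
This is at most $1/2$ unless $e$ is bounded.

Finally, let $e$ be bounded. Then $|X_1:S|\le c_1$ for an absolute constant $c_1$,
and we may assume that $q>4c_1$. Hence $q$ divides $a=[k:\FF_p]$. By Zsigmondy's
theorem there is a prime $u>q$ modulo which the order of $p$ is the $q$-part of
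$a$. If $q$ or $u$ divides $|S|$, it divides $|w^X|$ for all $w\ne0$. Otherwise
let $x\in X$ have order $q$, and let $k_0$ be its fixed field in $k$. As $X_1$ is a
$q'$-group and $X/X_1$ is cyclic, all subgroups of order $q$ in $X$ are
$X_1$-conjugate. The prime $u$ divides $|k^\times:k_0^\times|$ but not $|S|$, so
their number is at most
$$c_1|S:S\cap k_0|\le2c_1|k|^{1-1/q}/u.$$
Each of them fixes $|U|^{1/q}$ vectors, by Hilbert's Theorem~90. So $q$ divides
$|C_X(w)|$ with probability at most $2c_1/u\le1/2$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: reduction of the block.}
Suppose that $B$ covers a block of a normal subgroup $N$. If that block is not
$G$-stable, apply the Fong--Reynolds theorem. If it is stable and nilpotent, with
defect group $P$, then by \cite[Thm.~1.12]{KP90} the block $B$ is a matrix algebra
over a block of a twisted group algebra of an extension of $G/N$ by $P$. The
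latter is a block of a central $p'$-extension. The first operation decreases
$|G:\oh{p'}(Z(G))|$. So does the second, applied to $N\oh{p'}(Z(G))$, unless
$N\le Z(G)\oh{p}(G)$.

Repeating these operations, we reach a block $B'$ such that the degrees in $B$ are
those in $B'$ multiplied by a fixed integer. Then $\sigma(B')\le\sigma(B)$ and
$|\rho(B)|\le\sigma(B)+|\rho(B')|$. We may therefore assume that $B$ covers a
unique block of each normal subgroup, that $Z=\oh{p'}(G)$ is central, and that the
block $b_K$ determined by $B$ on each component $K$ is not nilpotent.

Call a set of primes \emph{small} if it has at most $C(\sigma(B)+1)$ elements. It
suffices to show that $\rho(B)$ is small. If $\theta$ lies in a block of a normal
subgroup covered by $B$, then $|G:G_\theta|\theta(1)$ divides a degree in $B$, by
\cite[Thm.~9.4]{Nav98} and Clifford's theorem. This is how we obtain all our
degrees.

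\smallskip
\emph{Step 2: a supply of characters.}
Put $Q=\oh{p}(G)$, $E=E(G)$ and $N=QZE=F^*(G)$, and use bars for images in $G/Q$.
Let $\Phi=Q\cap\Phi(G)$. By Gasch\"utz's theorems, $V=\Irr(Q/\Phi)$ is a completely
reducible $G$-module, and a normal subgroup of $G$ which is nilpotent modulo $\Phi$
is nilpotent. Put $\bar D=C_{\bar G}(E(\bar G))$. The normal subgroup
$C_{\bar D}(V)$ has no components, and the preimage of its Fitting subgroup is
nilpotent modulo $\Phi$. That preimage therefore lies in $F(G)=QZ$, and we conclude
that
\begin{equation}\label{eq:ker}
 C_{\bar D}(V)=\bar Z.
\end{equation}

A component $\bar K$ of $\bar G$ is \emph{of the first kind} if it is the image of
a component $K$ of $G$. In that case we take $n(\bar K)=n(K)$. Otherwise $\bar K$
is \emph{of the second kind}, and then it acts non-trivially on $Q/\Phi(Q)$.

Let $M/Q=\bar ZE(\bar G)$. Extend the character of $Z$ covered by $B$ to a
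character $\la$ of $Z(\bar M)$. Call $\theta_K\in\Irr(\bar K)$ \emph{admissible}
if it lies over the restriction of $\la$ to $Z(\bar K)$ and, for the first kind,
belongs to $b_K$. One admissible character for each component, together with
$\la$, defines a character $\theta\in\Irr(\bar M)$. By \eqref{eq:ker} we have
$C_M(Q)\le N$. Hence each block of $N$ is covered by only one block of $M$
\cite[Thm.~9.19 and Lemma~9.20]{Nav98}. It follows that $B$ covers the block of
$\theta$.

Call a component \emph{full} if it is of Lie type, and is of the second kind or
has characteristic $p$. For a full component all characters over $\la$ are
admissible, except possibly the Steinberg character. For the first kind this is
the description of blocks in defining characteristic \cite{Hum71}. The other
components of Lie type will be called \emph{cross-characteristic}; they are all of
the first kind. Let $G_0$ be the kernel of the action of $G$ on the set of
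components of $\bar G$.

\smallskip
\emph{Step 3: six small sets.}

(i) Let $n_0$ be the maximum of $c_0$ and all $n(\bar K)$, and let $X_1$ consist of
$p$ and the primes up to $n_0$. If $n_0>c_0$, then $\sigma(B)\ge cn_0/\log n_0$, by
Theorem~C or by Theorem~\ref{thm:lie}(a),(d). (For an alternating component of the
second kind, apply Theorem~C to a $3$-block of maximal defect over $\la$.) So
$X_1$ is small. Primes outside $X_1$ are large for every component.

(ii) Let $X_2$ be the set of prime divisors of $|G:G_0|$. We colour the admissible
characters red and blue. For a component of the first kind, the block of $\bar K$
dominated by $b_K$ is not nilpotent. A block with only one character degree is
nilpotent \cite{OT83}, so there are at least two admissible degrees. We colour the
characters of least degree red.

For the second kind we use that the automorphisms of a non-solvable group
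$\bar K$ cannot permute $\Irr(\bar K|\mu)$ transitively when
$\mu\in\Irr(Z(\bar K))$ \cite[Thm.~A]{NR17}. For each isomorphism class of pairs
$(\bar K,\mu)$, we colour one orbit red.

All other characters are blue. Conjugation by $G$ preserves colours, and each
component has admissible characters of both colours. Given a set $\Delta$ of
components, choose $\theta_K$ red exactly for the members of $\Delta$. Then
$G_\theta$ stabilises $\Delta$. By Lemma~\ref{lem:perm}, $X_2$ is small.

(iii) Let $X_3$ consist of the primes outside $X_1$ which divide the order of the
group of automorphisms induced by $G_0$ on some full component $\bar K$. Choose
each $\theta_K$ uniformly from the set in Theorem~\ref{thm:lie}(a). This accounts
for the prime divisors of the orders $|\bar K|$, other than the characteristics.
Next choose each $\theta_K$ to be moved by all outer automorphisms of large prime
order. Then $|G_0:(G_0)_\theta|$ is divisible by all the large primes arising from
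outer automorphisms.

It remains to consider the characteristic $r\notin X_1$ of a full component
$\bar K$, necessarily of the second kind. The module $V_1=\Irr(Q/\Phi(Q))$ has a
non-trivial $\bar K$-composition factor $W$. Two opposite Sylow $r$-subgroups
generate $\bar K$, so each Sylow $r$-subgroup fixes at most $|W|^{1/2}$ vectors of
$W$. A uniformly chosen $v\in V_1$ is therefore fixed by some Sylow $r$-subgroup
with probability at most $|\bar K||W|^{-1/2}$. By the lower bounds on $\dim W$ in
\cite{LS74}, this is at most $1/2$ for $r>c_0$. So $r$ divides $|v^G|$ with
probability at least $1/2$, and $X_3$ is small.

(iv) Let $G_1$ be the centraliser in $G_0$ of all components of the second kind.
Put $R=C_{G_1}(V)$ and $H=G_1/R$, and let $X_4$ be the set of prime divisors of
$|H|$. The group $\bar G_1/\bar D\bar E$ embeds in the product of the groups
$\Out(\bar K)$ of the first kind, so it is solvable. By \eqref{eq:ker}, $H$ has a
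normal subgroup isomorphic to $\bar D/\bar Z$ with solvable quotient. Thus $H$ has
no components, and $X_4$ is small by Lemma~\ref{lem:lin}.

(v) Let $X_5$ consist of the primes outside $X_1$ lying in $\rho(b_K)$ for some
cross-characteristic component $K$. The group $\oh{p}(E)$ is central in $E$. Choose
$\mu\in\Irr(\oh{p}(E))$ to be trivial with probability $1/2$, and uniformly at
random otherwise. For each component $K$ of $G$, choose a character in $b_K$ over
the restriction of $\mu$, following Theorem~\ref{thm:lie}(b) where it applies.
These characters combine to a character in the block of $E$ covered by $B$. Each
prime in $X_5$ divides its degree with probability at least $c$. So $X_5$ is small.

(vi) Let $X_6$ consist of the primes $q\notin X_1$ such that some $q$-element of
$G_0$ moves a character in $b_K$, for some cross-characteristic $K$. Choose $\mu$
uniformly, and use the characters of Theorem~\ref{thm:lie}(c) whenever they exist.
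The Sylow $q$-subgroup of $\Out(K)$ is normal. Hence, with probability at least
$1/2$, the prime $q$ divides the length of the $G_0$-orbit of the resulting
character of $E$. So $X_6$ is small.

\smallskip
\emph{Step 4: the remaining primes.}
Let $q\in\rho(B)$ lie in none of $X_1,\dots,X_6$. We show that $q$ divides every
degree in $B$. There are then at most $\sigma(B)$ such primes, and the proof will
be complete.

The index $|G:R|$ is prime to $q$. By \eqref{eq:ker}, $R/N$ embeds in the product
of the groups $\Out(\bar K)$ of the first kind. So it has a normal abelian Sylow
$q$-subgroup $A/N$, and $A\unlhd G$. The group $A/ZE$ is nilpotent modulo the image
of $\Phi$, hence nilpotent. Thus the $q$-elements of $A$ centralise $Q/(Q\cap E)$.
They also centralise each $Z(K)$, as $q>|Z(K)|$, and so they centralise $Q$.

Let $\theta$ belong to the block of $N$ covered by $B$. By the last paragraph and
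the choice of $q$, the character $\theta$ is $A$-invariant and has degree prime to
$q$. Write $N=Z_q\times N_1$, where $Z_q=\oh{q}(Z)$ and $N_1=Q\oh{q'}(Z)E$.
Correspondingly $\theta=\la_q\times\theta_1$, where $\la_q$ does not depend on
$\theta$. Since $N_1$ has no non-trivial $q$-quotient, $\theta_1$ has an extension
$\hat\theta_1$ to $A$ whose determinantal order is prime to $q$
\cite[Cor.~8.16]{Is76}. This extension is trivial on $Z_q$. By Gallagher's theorem
the irreducible characters of $A$ over $\theta$ are the products
$\beta\hat\theta_1$ with $\beta\in\Irr(A/N_1|\la_q)$. All these $\beta$ have the
same degree, because $A/N$ is abelian and $Z_q$ is central. As $|G:A|$ is prime to
$q$, all degrees in $B$ have the same $q$-part.
\end{proof}

\section{Alternating groups}

We use the hook and bar formulas for character degrees. We also use the
description of the blocks of $\fS_n$ by $p$-cores, and of the spin blocks of
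positive defect by $p$-bar cores when $p$ is odd; see \cite{Ol93}. Passing to the
alternating group or its double cover changes degrees only by powers of $2$.

\begin{proof}[Proof of Theorem C]
Suppose first that $b$ contains characters of $\fA_n$, as it always does when
$p=2$. Take a block of $\fS_n$ covering the corresponding block of $\fA_n$. It has
positive weight. Among its partitions choose $\la$ with $\max(\la_1,\la'_1)$
minimal. We claim that this maximum is at most $9n/10$. If not, we may assume by
symmetry that $\la_1>9n/10$.

If $p\le2n/5$, move $p$ boxes from the end of the first row to the end of the
first column. This preserves the core and contradicts minimality. If $p>2n/5$,
remove any $p$-hook from $\la$, and add a $p$-hook of leg length
$\lfloor p/2\rfloor$. Such a hook can be added to every partition. Indeed, in a
$\beta$-set the number of beads in a window of $p$ consecutive positions passes
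from $p$ to $0$ in steps of size at most one, and a drop from $j+1$ to $j$ gives an
addable hook of leg length $j$. The new partition has at least $p/2-1$ boxes
outside its first row, and as many outside its first column. This again
contradicts minimality.

The hook in position $(1,2)$ has length at most $\la_1+(n-\la_1)/2\le19n/20$, and
the same bound holds in position $(2,1)$. So at most one hook is longer than
$19n/20$, and the hook formula gives the result.

Now let $p$ be odd and let $b$ be a spin block. Choose a strict partition $\la$ in
the covering block with $\la_1$ minimal, and suppose that $\la_1>9n/10$. If
$p\le2n/5$, replace $\la_1,\la_2$ by $\la_1-p,\la_2+p$, where $\la_2=0$ is allowed.
If $p>2n/5$, remove a $p$-bar, and insert two new parts $a$ and $p-a$ with
$p/4<a<p/2$. This is possible because there are at most $\sqrt{2n}$ parts to avoid.
Either operation preserves the bar core and decreases the largest part. Hence
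$\la_1\le9n/10$. Every bar length other than $\la_1+\la_2$ is then at most
$19n/20$, and the bar formula completes the proof.
\end{proof}

The groups of Lie type require more flexible partitions. Call $\mu\vdash w$
\emph{$d$-deficient} if fewer than $\lfloor w/d\rfloor$ of its hook lengths are
divisible by $d$. Call it \emph{compact} if it fits in a square of side
$\lceil\sqrt w\,\rceil$.

\begin{lem}\label{lem:part}
 There is an absolute constant $d_0$ such that for each $w$ there is a random
 partition of $w$ which, for every $d$ with $d_0<d\le w$, is $d$-deficient with
 probability at least $1/4$. Moreover, if $d\ge2$ and $w\ge9d$, then $w$ has a
 $d$-deficient partition.
\end{lem}

\begin{proof}
We may assume that $w\ge4$. With probability $1/2$ take a compact partition. It is
$d$-deficient whenever $2\sqrt w+1\le d\le w$. Otherwise take $\mu=(w-a^2,a^a)$,
with $a$ uniform in $\{1,\dots,A\}$, where $A=\lfloor\sqrt w\rfloor-1$.

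Let $\delta$ be the distance from $a$ to $d\ZZ$. The square $(a^a)$ has exactly
$(a^2-\delta^2)/d$ hook lengths divisible by $d$. This is seen by counting the
congruent pairs in $[0,a)\times[a,2a)$. The hook lengths in the first row of $\mu$
form two intervals of total length $w-a^2$, one of which starts at $1$. So $\mu$
has at most $(w-\delta^2)/d+1$ hook lengths divisible by $d$, and it is
$d$-deficient if $\delta^2\ge2d$. For $d<2\sqrt w+1$ we have $A\ge d/2-3$. The
probability that $\delta^2<2d$ is then at most
$$(2\sqrt{2d}+1)(1/d+1/A),$$
which is at most $1/2$ for $d>d_0$, if $d_0$ is big enough.

For the last assertion take $(w-6(d-1),3(d-1),2(d-1),d-1)$. Its last three rows
form a $d$-core. The hook lengths in its first row are distinct and at most $w-d$.
\end{proof}

\section{Groups of Lie type}

Here we prove Theorem~\ref{thm:lie} and deduce Theorem~B. Let $K$ be a quotient of
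$L=\bG^F$. Let $L^*$ be the dual group and $W$ the Weyl group. We use the following
standard facts about the Lusztig series $\cE(L,x)$; see \cite{CE04,GM20}.

The degrees in $\cE(L,x)$ are divisible by $|L^*:C_{L^*}(x)|_{r'}$. The central
character of the series is determined by the coset $x[L^*,L^*]$, and this
identifies $L^*/[L^*,L^*]$ with $\Irr(Z(L))$. Every maximal torus meets every
coset. Each $p$-block, for $p\ne r$, lies in the union of the series $\cE(L,st)$,
where $s$ is a fixed semisimple $p'$-element and $t$ runs over the $p$-elements
centralising $s$.

Each large prime divisor $q\ne r$ of $|L|$ divides just one of the cyclotomic
polynomials in the generic order of $L$. We call this polynomial the \emph{type}
of $q$, and give $r$ a type of its own. Whether a large prime divides a given
character degree depends only on its type. In bounded rank the number of types,
the order of $Z(L)$ and the sizes of the geometric Lusztig series are all bounded.

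We fix a sufficiently big absolute constant $n_1$, and choose $c_0$ afterwards. The
phrase \emph{bounded rank} will mean that $n=n(K)<n_1$.

\begin{nota}
Suppose that $n\ge n_1$, so that $L$ is classical. Let $y$ be the size of the field
of definition, with its sign changed if $L$ is unitary. We write $\GL_m(-z)$ for
$\GU_m(z)$. Let $\hat G$ be $\GL_n(y)$ in type $A$, and otherwise the symplectic or
special orthogonal group of rank $n$ isogenous to $L^*$.

The connected centraliser of a semisimple element of $L^*$ corresponds to a
subgroup of $\hat G$ which is a direct product. Its factors are groups
$\GL_m(\pm y^a)$, and symplectic or special orthogonal groups of rank $m$ over
$\FF_{y^a}$. In type $A$ only factors $\GL_m(y^a)$ occur. We say that such a factor
has \emph{exponent} $a$ and \emph{size} $ma$. The sizes add up to $n$.

For a large prime $q\ne r$, let $d(q)$ be the order modulo $q$ of $y$ in type $A$,
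and of $y^2$ otherwise. Each value of $d(q)$ corresponds to boundedly many types.
All terms divisible by $q$ in the order formulas of these groups have the same
$q$-part. We call the number of such terms the \emph{multiplicity} of $q$. It is at
least $n/d(q)-1$ in $\hat G$. In a factor of size $h$ it is at most $h/d(q)$, and it
is at most $h/(2d(q))$ if the exponent does not divide $d(q)$.
\end{nota}

We also need the action of a standard field automorphism $\varphi$, which raises
the elements of a split torus to the power $\xi$, a power of $r$. It acts trivially
on $W$. Hence, up to replacing $\varphi$ by its inverse, it sends each
Deligne--Lusztig character $R_T(\vartheta)$ to $R_T(\vartheta^\xi)$. If $\varphi$
fixes a character in $\cE(L,x)$, then $x^\xi$ is $W$-conjugate to $x$ in a maximal
torus, and therefore
\begin{equation}\label{eq:xi}
 \xi^{|W|}\equiv1\pmod{o(x)}.
\end{equation}

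\begin{proof}[Proof of Theorem~\ref{thm:lie}(a)]
First let the rank be bounded. Enlarging $c_0$, we may assume that the field is big.
Then every maximal torus of $L^*$ contains a regular element in the coset
determined by $\la$. Choose one character in the corresponding series for each
class of maximal tori. The average over $w\in W$ of the orders of the tori of type
$w$ is the number of $F$-stable semisimple classes, which is a power of $r$. So for
each large $q\ne r$ some torus has order prime to $q$. If $q$ divides $|K|$, it
divides the degree chosen for that torus.

In general, let $z\in L^*$ have prime order not dividing $r|Z(L)|$. Multiplying $z$
by a suitable element of a maximal torus containing it, we obtain an element $x$ in
the coset of $\la$ which has $z$ as a power.

Let $n\ge n_1$ and $l\in\{n-2,n-1\}$. By Zsigmondy's theorem we can choose $z$ so
that its centraliser has a factor $\GL_1(\pm y^l)$ and one other factor, of size at
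most $2$. Suppose that a large prime $q\neq r$ does not divide the index of this
centraliser. Then $q$ has multiplicity at most $3$, so $d(q)\ge n/4$, and hence
$d(q)$ divides $l$. This cannot happen for both values of $l$. So two characters
cover all large prime divisors of $|K|$ other than $r$.

For each prime $l\in(9n/10,n)$, choose a prime $u_l$ modulo which $y$ has order
$l$. Then $u_l>2l>n$, and $u_l$ divides $|K|$. If $n>c_0$, this gives $cn/\log n$
large primes, and one of our two degrees is divisible by half of them.

Finally, suppose that a large prime divides $|\Out(K)|$. Let $r^f$ be the size of
the field of definition, in the usual sense for Suzuki and Ree groups. Choose $z$
whose order $u$ is a primitive prime divisor of $r^f-1$, and take $x$ as above. For
a field automorphism of large prime order $q$, the number $\xi$ has order $q$
modulo $u$. As $q$ does not divide $|W|$, \eqref{eq:xi} shows that this
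automorphism fixes no character in $\cE(L,x)$. All the elements $x$ used are
non-trivial, so the Steinberg character does not occur.
\end{proof}

From now on $b$ is a $p$-block of $K$ with $p\ne r$, and $s$ is its semisimple
$p'$-label.

\begin{proof}[Proof of Theorem~\ref{thm:lie}(c)]
If $\oh{p}(K)\ne1$, take any $\mu\ne1$ and any $\theta\in\Irr(b|\mu)$. Then
$\theta\in\cE(L,st)$ with $t\ne1$. If $\oh{p}(K)=1$, take $\theta\in\Irr(b)$ in a
series with $t\ne1$ if there is one, and arbitrarily otherwise.

Let $\varphi$ be a field automorphism of $q$-power order fixing $\theta$, and let
$\chi\in\Irr(b)\cap\cE(L,x)$. By \eqref{eq:xi} and the choice of $\theta$, there is
$j\ge0$ such that $\xi^{|W|p^j}\equiv1\pmod{o(x)}$. As $|W|p^j$ is prime to $q$, we
may replace $\varphi$ by this power and assume that $\xi\equiv1\pmod{o(x)}$. In
bounded rank $\varphi$ now permutes the geometric series of $x$. This has fewer
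than $q$ elements, so $\varphi$ fixes $\chi$.

For $n\ge n_1$ take a regular embedding $L\le\tilde L$ compatible with $\varphi$.
As $q$ does not divide $|Z(L)|$, we can lift $x$ to $\tilde x\in\tilde L^*$ so that
$o(\tilde x)$ has the same prime divisors and the same $q$-part as $o(x)$. Passing
to another generator of $\langle\varphi\rangle$, we may assume that
$\xi\equiv1\pmod{o(\tilde x)}$. Then $\varphi$ fixes all Deligne--Lusztig
characters in the series of $\tilde x$. The irreducible characters of a classical
group with connected centre are determined by their multiplicities in the
Deligne--Lusztig characters \cite[Ch.~4]{GM20}. So $\varphi$ fixes a character of
$\tilde L$ above $\chi$. It permutes the at most $|Z(L)|<q$ constituents of its
restriction to $L$, and so it fixes $\chi$.
\end{proof}

Until the last two proofs we assume that $n\ge n_1$. A unipotent character $\psi$
of a classical factor $X$ with field parameter $z$ is labelled by a partition or a
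symbol. Up to powers of $2$ and $r$ its degree is $|X|/H(\psi)$. Here $H(\psi)$ is
the product of the \emph{hook factors}, namely $z^h-1$ for each hook of length $h$
and $z^h+1$ for each cohook of length $h>0$; see \cite{Ol86}. In the next lemma, an
$e$-core means a core for either hooks or cohooks of length $e$. Its first
assertion is known \cite{BGO12}.

\begin{lem}\label{lem:core}
 If $\kappa$ is the $e$-core of $\psi$, then $H(\kappa)$ divides $H(\psi)$. If
 $\kappa$ has rank $m$, then its hooks and cohooks have length at most $m/2+e$.
\end{lem}

\begin{proof}
Regard a partition or symbol as a set of beads in $\ZZ$ or in $\ZZ\times\ZZ/2\ZZ$.
Hooks and cohooks are pairs of a bead $x$ and a gap $x-\alpha$, and the core is
obtained by sliding beads down along the cosets of a subgroup
$\langle\epsilon\rangle$. Translation by $-\alpha$ maps each coset to a coset. For a
given coset, take the number of beads mapped to gaps minus the number of gaps
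mapped to beads. This is unchanged by sliding, and in the core one of the two
numbers is zero. So the core has no more pairs with difference $\alpha$ than $\psi$
does.

If $(x,x-\alpha)$ has length $h>2e$ in $\kappa$, then $x-\epsilon$ is a bead and
$x-\alpha+\epsilon$ is a gap. Moving both beads lowers the rank by $2h-2e$, so
$2h-2e\le m$.
\end{proof}

We now recall the distribution of characters into blocks. Let $Y=\prod_jX_j$ be the
subgroup of $\hat G$ corresponding to $s$. Let $X_j$ have field parameter $y_j$,
and let $m_j$ be its rank, where $\GL_m$ counts as having rank $m$. Degrees will be
given \emph{up to primes dividing $2r|Z(L)|$}.

For odd $p$, let $e_j$ be the order modulo $p$ of $y_j$ if $X_j$ is linear or
unitary, and of $y_j^2$ otherwise. Choose $z_j=\pm y_j^{e_j}$ congruent to $1$
modulo $p$. Cores refer to hooks if the sign is $+$, and to cohooks if it is $-$.
There are $e_j$-cores $\kappa_j$ such that the degrees in the block of $L$
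containing $b$ are the numbers
\begin{equation}\label{eq:deg}
 |\hat G:C_Y(t)|\,\psi(1).
\end{equation}
Here $t=(t_j)$ runs over the $p$-elements of $Y$, and $\psi$ runs over the
unipotent characters of $C_Y(t)$ whose label on the fixed space of each $t_j$ has
core $\kappa_j$. The corresponding characters lie in $\cE(L,st)$. This is the
description of Fong and Srinivasan \cite{FS82,FS89}. In the present generality it
follows, through a regular embedding, from the description of unipotent blocks in
\cite[Thm.~4.4]{CE94} and the Jordan decomposition of blocks in
\cite[Thm.~1.4]{En08}. For $p=2$, the union of the series $\cE(\tilde L,\tilde st)$
over all $2$-elements $t$ is a single block \cite[Ch.~21]{CE04}. So in this case
all the numbers \eqref{eq:deg} occur, with no condition on $\psi$.

As in \cite{GMV19}, we choose a $p$-element $t^0$ whose image lies in $[L^*,L^*]$.
Its connected centraliser in $Y$ will have the form
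$$M=\prod_j\big(\GL_{w_j}(z_j)\times X'_j\big).$$
For odd $p$, let $\kappa_j$ have rank $m_j-w_je_j$. If $X_j$ is linear or unitary
and $e_j=1$, take $t^0_j=1$. Otherwise let the non-trivial eigenvalues of $t_j^0$
form one orbit of elements of order $p$, with multiplicity $w_j$. Then $\kappa_j$
labels a character of $X'_j$.

For $p=2$, take $t^0_j=1$, $w_j=m_j$ and $z_j=y_j$ in the linear and unitary
factors. In a symplectic or orthogonal factor, let $w_j$ be the largest even number
less than $m_j$. Let $t^0_j$ have square $-1$ on a non-degenerate subspace of
dimension $2w_j$ and be trivial on its orthogonal complement. Since $w_j$ is even,
there is no obstruction from the spinor norm. Now $X_j'$ has size at most $2$, and
we let $\kappa_j$ be its trivial character.

\begin{prop}\label{prop:deg}
 For any partitions $\mu_j\vdash w_j$, the block $b$ contains a character which is
 trivial on $\oh{p}(K)$ and has degree
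 $$|\hat G:M|\prod_j\chi^{\mu_j}(1)\kappa_j(1),$$
 up to primes dividing $2r|Z(L)|$. Here $\chi^{\mu_j}$ is the unipotent character
 of $\GL_{w_j}(z_j)$ labelled by $\mu_j$. Conversely, every large prime $q\neq r$ in
 $\rho(b)$ divides $|\hat G:M|\prod_j|\GL_{w_j}(z_j)|\kappa_j(1)$, unless $p=2$ and
 $d(q)\le2$.
\end{prop}

\begin{proof}
The first assertion is \eqref{eq:deg} with $t=t^0$. These characters are trivial on
$\oh{p}(Z(L))$, because the image of $t^0$ lies in $[L^*,L^*]$. In particular they
are characters of $K$. For odd $p$, Lemma~\ref{lem:core} shows that the $q$-part of
every number \eqref{eq:deg} divides $|\hat G|/\prod_jH(\kappa_j)$. This gives the
converse. For $p=2$ the converse follows from $q\mid|\hat G|$.
\end{proof}

Call a large prime $q\ne r$ \emph{exceptional} if it does not divide $|\hat G:M|$
and, for some $j$, the order of $z_j$ modulo $q$ is at most $\min(d_0,w_j)$.
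Lemma~\ref{lem:part} does not apply to these primes. Although $M$ can have many
factors, there are few types to consider.

\begin{lem}\label{lem:exc}
 The exceptional primes have boundedly many types.
\end{lem}

\begin{proof}
Let $q$ be exceptional and put $d=d(q)$. Let $h$ be the total size of the factors
of $M$ whose exponent does not divide $d$. As $q$ has the same multiplicity in $M$
as in $\hat G$, we get $(n-h)/d+h/(2d)\ge n/d-1$. Thus $h\le2d$.

Let $a$ be the exponent of a factor $\GL_{w_j}(z_j)$ which makes $q$ exceptional,
and let $d'\le d_0$ be the order of $z_j$ modulo $q$. Then $d$ divides $ad'$. Also
$a\le2d$, since $a\mid d$ or $a\le h$. Hence $a\ge d/d_0$, and $d=ad'/k$ with
$k\le2d_0$. So each $a$ gives boundedly many values of $d$.

Now take $d$ minimal among all exceptional primes. Every exponent $a$ arising above
is at least $d/d_0$. At most $d_0$ such exponents divide $d$. At most $2d_0$ of them
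do not, since $h\le2d$. The lemma follows.
\end{proof}

The next lemma deals with the central characters.

\begin{lem}\label{lem:cent}
 Suppose that $|\oh{p}(K)|>4$, and let $q\in\rho(b)$ be large. Then $q$ divides a
 degree in $\Irr(b|\mu)$ for $\mu=1$, or for a proportion at least $c$ of all
 $\mu\in\Irr(\oh{p}(K))$.
\end{lem}

\begin{proof}
Here $L$ has type $A$ and $p$ divides $y-1$. If $p=2$, then $4$ divides $y-1$. The
degrees in the block of $L$ are all the numbers \eqref{eq:deg}, with no condition
on $\psi$. Put $\Lambda=\Irr(\oh{p}(Z(L)))$, a cyclic group containing
$\Lambda_K=\Irr(\oh{p}(K))$. Let $P_j$ be the Sylow $p$-subgroup of the centre of
$X_j=\GL_{m_j}(y_j)$. The central character in $\Lambda$ belonging to $(t,\psi)$ is
$\prod_j\delta_j(\det t_j)$, for certain surjections $\delta_j:P_j\to\Lambda$
induced by the norm.

Choose $(t,\psi)$ giving a character in $b$ of degree divisible by $q$. If $q=r$,
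some $m_j$ exceeds $1$, and we can use $t=1$ and the Steinberg character of $Y$. If
$q$ divides $|\hat G:Y|$, any character will do. Otherwise $q$ divides the
contribution of one factor $X_j$ to \eqref{eq:deg}. Put $m=m_j$, and let $d\le m$
be the order of $y_j$ modulo $q$.

If $m<9d_0$, multiply $t_j$ by the scalars in $P_j$. The degree is unchanged, and
the central character runs through a coset of $\Lambda^m$ which meets $\Lambda_K$.
This coset contains a proportion at least $1/m$ of $\Lambda_K$. If $m\ge9d_0$ and
$d\ge2$, use $t=1$ and a $d$-deficient partition from Lemma~\ref{lem:part}.

There remains the case $d=1$. Unipotent degrees of the groups $\GL_k(y_j)$ are then
prime to $q$. So $t_j$ has an eigenvalue outside $P_j$, and $m\ge p$. The
irreducible $p$-elements of $\GL_p(y_j)$ have as determinants exactly the
generators of $P_j$. Having such an element as a summand of $t_j$ makes $q$ divide
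the degree. If $m>p$, complete one by a diagonal matrix to a $p$-element of
determinant $1$, and take all other $t_i$ trivial. This gives $\mu=1$.

If $m=p$, then $t_j$ is itself irreducible, and we let it vary among the
irreducible $p$-elements. The central character runs through a translate of
$\Lambda\setminus\Lambda^p$ which meets $\Lambda_K$. This translate contains at
least half of $\Lambda_K$ if $\Lambda_K=\Lambda$, and all of $\Lambda_K$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}(b) and (d)]
For (b), call a type \emph{special} if the rank is bounded, or if it is the type of
$r$, of an exceptional prime, or of a prime with $d(q)\le2$. By
Lemma~\ref{lem:exc} there are boundedly many special types. Given $\mu$, choose one
character in $\Irr(b|\mu)$ for each special type that divides a degree in this set,
and one further arbitrary character. Let $\theta_\mu$ be uniform on this bounded
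list. This gives (b) for primes of special type, trivially if $|\oh{p}(K)|$ is
bounded and by Lemma~\ref{lem:cent} otherwise.

For $n\ge n_1$, modify $\theta_1$ as follows. With probability $1/2$ replace it by
the character in Proposition~\ref{prop:deg}, where the $\mu_j$ are the random
partitions of Lemma~\ref{lem:part}. Let $q\in\rho(b)$ be large and not of special
type. By that proposition, either $q$ divides $|\hat G:M|\prod_j\kappa_j(1)$, or
the order $d'$ of some $z_j$ modulo $q$ satisfies $d_0<d'\le w_j$. In the second
case $q$ divides $\chi^{\mu_j}(1)$ whenever $\mu_j$ is $d'$-deficient. So in both
cases $q$ divides $\theta_1(1)$ with probability at least $1/8$.

For (d), take all $\mu_j$ compact in Proposition~\ref{prop:deg}. We show that all
but at most one of the primes $u_l$ from the proof of (a) divide the resulting
degree. If $u_l$ does not, it divides a hook factor of some $\mu_j$ or $\kappa_j$.
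Let this hook or cohook have length $h$, in a factor of $M$ of exponent $a$. Then
$l$ divides $ah\le n$, so $ah=l$. The case $a=l$ occurs for at most one $l$, as the
sizes add up to $n$.

Suppose then that $a=1$ and $h=l$. The partitions $\mu_j$ are compact, so this hook
or cohook belongs to some $\kappa_j$, and $p$ is odd. Thus $\kappa_j$ has rank
greater than $9n/10$, and Lemma~\ref{lem:core} gives $e_j>2n/5$. It follows that
$w_j=0$. The other factors of $Y$ have total size less than $n/10$. If $p$ divided
the order of one of them, we would have $e_j<n/5$. So $p$ divides none of these
orders, and it divides neither $H(\kappa_j)$ nor $2r|Z(L)|$. Our character
therefore has $p$-defect zero, contrary to the hypothesis on $b$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The groups which are not quotients of $L$ are finite in number and have no large
prime divisors. If $p\ne r$, take $\theta_\mu$ from Theorem~\ref{thm:lie}(b), with
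$\mu$ trivial with probability $1/2$ and uniform otherwise. If $p=r$, the Steinberg
block has only one character, and every other block consists of all non-Steinberg
characters over a fixed central character. For such a block, choose uniformly from
the set in Theorem~\ref{thm:lie}(a), enlarged by one character of degree divisible
by $r$ if $r\in\rho(b)$.
\end{proof}

\end{document}
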